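\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\h}{\mathrm{h}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title{On the cohomology of hook Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the dimension of $H^i(\Sigma_n,S^{\h}_K)$ for all $i$, where $S^{\h}_K$ is the Specht module of the symmetric group $\Sigma_n$ labelled by a hook $\h=(n-k,1^k)$ over a field $K$ of any characteristic $p>0$. We do the same for the dual Specht modules. Over the integers we obtain the $p$-rank of every cohomology group, and its $p$-primary part whenever $p^2$ does not divide $n$.
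\end{abstract}

\section{Introduction}
The subject of this paper is the cohomology of the symmetric group $\Sigma_n$ with coefficients in a Specht module $S^\lambda$. Computing the groups $H^i(\Sigma_n,S^\lambda)$, over a field of characteristic $p$ or over the integers, is a basic open problem in the representation theory of $\Sigma_n$; see \cite{He,We}. For the trivial module the modular answer is due to Nakaoka \cite{Na}, and Cohen, Hemmer and Nakano \cite{CHN} have treated Young modules in arbitrary degree.

For other Specht modules the known results are mostly confined to low degrees. James determined $H^0$ (\cite{Ja}, Theorem 24.4), and Donkin and Geranios \cite{DG} determined $H^1$ for odd $p$. In a range of degrees that is linear in $p$, the problem can be transferred to the general linear group \cite{KN}, where the corresponding groups for hooks have been computed by Raicu and VandeBogert \cite{RV1,RV2}. For hooks and odd $p$, degrees $i\le 2$ were studied in \cite{BKM} and in \cite{We}, Section 4, where some cases with $p=3$ are left open. In a fixed degree the dimensions are eventually periodic in the length of the first row \cite{NS}, but this does not give their values.

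Let $\h=(n-k,1^k)$. We give a closed generating function for the dimensions of the cohomology of $S^{\h}$ and of its dual, valid for all $n,k,i$ and all primes $p$ (Theorem 3.4). Over the integers we find the number of cyclic summands of the $p$-primary part for all $n$, and their orders when $p^2\nmid n$ (Theorem 4.1). In particular the integral cohomology is completely determined for squarefree $n$. We have no formula for the orders when $p^2\mid n$. The essential case is $p\mid n$, since otherwise $S^{\h}$ is $p$-locally a summand of a signed permutation module.

The top homology groups of symmetric products of spheres are cohomology groups of $\Sigma_n$, an idea of Steenrod and Nakaoka \cite{Na}. We replace the sphere by a disc and filter by the number of points off the boundary. The steps of this filtration compute the cohomology of the hooks. We then show that Cartan's constructions \cite{Ca} give a model for the filtered complex, and that modulo $p$ the model splits into filtered complexes of dimension two.

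\section{Recollections}

\subsection{Notation}
We fix a prime $p$ and a field $K$ of characteristic $p$, and put $R=\Z_{(p)}$. Let $M=\Z^n$ be the natural permutation module of $\Sigma_n$, $n\ge1$, and let $\h=(n-k,1^k)$, $0\le k\le n-1$. The Specht lattice $S^{(n-1,1)}$ is the kernel of the augmentation $M\to\Z$, and $S^{\h}\simeq\wedge^kS^{(n-1,1)}$; see \cite{DH}, 5.5. Contraction with the augmentation gives the Koszul complex
\begin{equation}\label{kos}
0\to\wedge^nM\to\cdots\to\wedge^1M\to\wedge^0M\to0 .
\end{equation}
It is split exact over $\Z$, and its group of cycles in $\wedge^kM$ is $S^{\h}$.

For $\delta\in\{0,1\}$ we write $S^{\h}(\delta)=S^{\h}\otimes\sgn^{\delta}$ and $S^{\h}_K(\delta)=K\otimes S^{\h}(\delta)$. Since $\wedge^{n-1}S^{(n-1,1)}=\sgn$, the lattice $S^{\h}(1)$ is dual to the Specht lattice of the conjugate hook. So the two values of $\delta$ cover the Specht modules and their duals.

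\subsection{Algebras with divided powers}
By an \emph{algebra} we mean a graded commutative differential graded $R$-algebra $A$ with a second grading $A=\bigoplus_{n\ge0}A_n$, by \emph{weight}, such that $A_0=R$ and each $A_n$ is free of finite rank. The differential preserves weight and lowers degree by one. The words even and odd refer to degree. As $A$ is torsion free, odd elements square to zero.

We say that $A$ \emph{has divided powers} if $g^{(j)}=g^j/j!$ lies in $A$ for every $j$ and every homogeneous even $g$ of positive weight. We then put $\gamma g=g^p/p$. The iterate $\gamma^jg$ is a unit multiple of $g^{(p^j)}$.

An algebra is \emph{free} on a set of generators if, forgetting the differential, it is the tensor product of the exterior algebras $\wedge(g)$ on the odd generators and the divided power algebras $D(g)$ on the even ones. A free algebra has divided powers. A homomorphism from it to an algebra with divided powers may be prescribed arbitrarily on the generators, and it is a chain map if it commutes with $d$ on them. Derivations may also be prescribed arbitrarily on the generators, and are determined by these values. Finally,
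\begin{equation}\label{trunc}
\F\otimes D(g)=\bigotimes_{j\ge0}\F[\gamma^jg]/\big((\gamma^jg)^p\big).
\end{equation}

\subsection{Symmetric products of spheres and discs}
Let $Z$ be a finite simplicial set with one vertex. We write $\widetilde C(Z)$ for its reduced normalized chain complex over $R$, and $\widetilde RZ$ for the reduced free simplicial $R$-module on $Z$. The normalized complex of the simplicial commutative ring $\mathrm{Sym}(\widetilde RZ)$ is
\[
A(Z)=\bigoplus_{n\ge0}\widetilde C(Z^{\wedge n}/\Sigma_n).
\]
With the shuffle product \cite{EM} this is an algebra, and it has divided powers. Indeed, if $g$ has even degree $m>0$, then $g^j$ is a sum over $(m,\dots,m)$-shuffles. The group $\Sigma_j$ acts freely on these by permuting the blocks, and the terms in one orbit are equal.

For $N\ge1$ let $Y$ be the quotient of the simplex $\Delta^{N+1}$ by the union of all its facets but one. Besides the base point, $Y$ has two nondegenerate simplices, of dimensions $N$ and $N+1$. It contains the sphere $S^N=\Delta^N/\partial\Delta^N$, and $Y/S^N=S^{N+1}$. Since $Y$ is contractible, $A(Y)_n$ is acyclic for $n>0$.

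Let $F_kA(Y)$ be spanned by the tuples having at most $k$ coordinates outside $S^N$. This is a multiplicative filtration by subcomplexes. We have $F_0A(Y)=A(S^N)$, and all elements of weight $k$ lie in $F_k$. The quotient $\gr_kA(Y)=F_k/F_{k-1}$ is the normalized complex of $\mathrm{Sym}(\widetilde RS^N)\otimes\mathrm{Sym}^k(\widetilde RS^{N+1})$. By the Eilenberg--Zilber theorem, multiplication gives a quasi-isomorphism
\begin{equation}\label{ez}
A(S^N)\otimes A(S^{N+1})_k\longrightarrow\gr_kA(Y).
\end{equation}

The case $k=0$ of the next lemma is the classical comparison mentioned in the introduction.

\begin{lm}\label{comp}
Let $L=R$ or $K$, let $N\equiv\delta \pmod 2$, and let $0\le k\le n-1$. For $i<N-n$,
\[
H^i(\Sigma_n,L\otimes S^{\h}(\delta))\simeq H_{nN+k-i}(L\otimes F_kA(Y)_n).
\]
\end{lm}
\begin{proof}
Let $Z\subset Y^{\wedge n}$ consist of the tuples with at most $k$ coordinates outside $S^N$, and put $C=L\otimes\widetilde C(Z)$. Then $L\otimes F_kA(Y)_n$ is the complex of coinvariants $C_{\Sigma_n}$.

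The shuffle map $\widetilde C(Y)^{\otimes n}\to\widetilde C(Y^{\wedge n})$ is $\Sigma_n$-equivariant and respects the filtrations by the number of factors outside $S^N$. By the Eilenberg--Zilber theorem it is a quasi-isomorphism on each graded piece, hence on each step of the filtration. Its source is the complex \eqref{kos} tensored with $R\otimes\sgn^N$, with $\wedge^jM$ placed in degree $nN+j$. The $k$-th step is the part with $j\le k$. So the only homology of $C$ is $L\otimes S^{\h}(\delta)$, in degree $nN+k$.

A nondegenerate $d$-simplex of $Z$ other than the base point is an $n$-tuple of monotone surjections $[d]\to[N]$ or $[d]\to[N+1]$, at most $k$ being of the second kind, such that each of the $d$ steps of $[d]$ is a jump of at least one of them. Hence $d\le nN+k$. If two coordinates are equal, then $d\le(n-1)(N+1)$. Therefore
\[
0\to L\otimes S^{\h}(\delta)\to C_{nN+k}\to C_{nN+k-1}\to\cdots
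\]
is exact, and $C_{nN+k-j}$ is a free $L\Sigma_n$-module for $j\le N-n$. Free modules have no higher cohomology, and the norm map identifies their coinvariants with their invariants. This proves the lemma.
\end{proof}

\subsection{Elementary algebras}
The constructions of this subsection are versions of those of Cartan \cite{Ca}, expos\'es 9--11; see \cite{To} for a treatment with weights. We include proofs, because we need them over $R$ and with a filtration.

An \emph{elementary algebra} is one of the following. Its generators have a common weight $q$, a power of $p$.
\[
\begin{array}{llll}
\mathrm{I}:&\wedge(z),&z\text{ odd},&d=0;\\
\mathrm{II}:&D(z),&z\text{ even},&d=0;\\
\mathrm{III}:&\wedge(z)\otimes D(e),&z\text{ odd},&de=pz;\\
\mathrm{IV}:&D(z)\otimes\wedge(e),&z\text{ even},&de=pz.
\end{array}
\]
We denote an algebra of type III or IV by the pair $(z,e)$. To \emph{adjoin a tower} on an even cycle $\zeta$ is to adjoin freely odd generators $\xi_j$ ($j\ge0$) and even generators $y_j$ ($j\ge1$) with
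\[
d\xi_j=\gamma^j\zeta,\qquad dy_j=(\gamma^{j-1}\zeta)^{p-1}\xi_{j-1}-p\xi_j .
\]
The definition of $\gamma$ gives $d^2=0$. For an elementary algebra $X$ we define a free algebra $P(X)\supset X$ as follows.
\begin{itemize}
\item[I:] Adjoin an even generator $w$ with $dw=z$.
\item[II:] Adjoin a tower on $z$.
\item[III:] Adjoin an even generator $w$ with $dw=z$, and a tower on $\zeta=e-pw$.
\item[IV:] Adjoin a tower on $z$, and an even generator $w$ with $dw=e-p\xi_0$.
\end{itemize}
In each case we may list the new generators so that the differential of each involves only $X$ and earlier generators.

Write $P(X)=X\otimes X'$, where $X'$ is free on the new generators, and put $F_kP(X)=X\otimes X'_{\le k}$. Thus $X$ has filtration degree $0$, and the filtration degree of a new generator is its weight. Each $F_k$ is a subcomplex, because $dX\subset X$ and $d$ preserves weight. We give $X'$ the differential of the quotient $P(X)/X_{>0}P(X)$. Then $\gr_kP(X)=X\otimes X'_k$ as complexes.

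The \emph{reduced generators} of $X$ are its odd generator, if it has one, and the elements $\gamma^jg_0$ ($j\ge0$), if it has an even generator $g_0$. For the odd reduced generator $g$ we put $\sigma g=w$. For $g=\gamma^jg_0$ we put $\sigma g=\xi_j$ and $\varphi g=y_{j+1}$.

\begin{lm}\label{elem}
Let $X$ be an elementary algebra.
\begin{enumerate}
\item As a filtered complex, $\F\otimes P(X)$ is the tensor product over the reduced generators $g$ of the following complexes $P_g$ over $\F$:
\[
\begin{array}{lll}
g\text{ odd}:&\wedge(g)\otimes D(\sigma g),&d\sigma g=g;\\
g\text{ even}:&\F[g]/(g^p)\otimes\wedge(\sigma g)\otimes D(\varphi g),&d\sigma g=g,\quad d\varphi g=g^{p-1}\sigma g.
\end{array}
\]
\item $P(X)$ is acyclic in positive weights.
\item $X'$ is a tensor product of elementary algebras. According to the type of $X$, the factors are as follows, where $j$ runs over the positive integers:
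\[
\begin{array}{ll}
\mathrm{I}:\ D(w);&\mathrm{II}:\ \wedge(\xi_0),\ (\xi_j,-y_j);\\
\mathrm{III}:\ (w,-\xi_0),\ (\xi'_j,-y_j);\qquad&\mathrm{IV}:\ (\xi_0,-w),\ (\xi_j,-y_j).
\end{array}
\]
Here $\xi'_j$ has the degree and weight of $\xi_j$. The pair $(w,-\xi_0)$ is of type IV, and all the other pairs are of type III.
\end{enumerate}
\end{lm}
\begin{proof}
(1) This follows from \eqref{trunc} and the definitions. For type III we also use $(e-pw)^{(m)}\equiv e^{(m)}\pmod p$.

(2) Write $x=\sigma g$ and $y=\varphi g$. A basis of $P_g$ consists of $1$ and the following pairs $f\mapsto df$, where $m\ge0$ and $1\le j\le p-1$:
\begin{align}
x^{(m+1)}&\mapsto gx^{(m)}&&(g\text{ odd}),\label{s1}\\
g^{j-1}xy^{(m)}&\mapsto g^jy^{(m)}&&(g\text{ even}),\label{s2}\\
y^{(m+1)}&\mapsto g^{p-1}xy^{(m)}&&(g\text{ even}).\label{s3}
\end{align}
So $\F\otimes P(X)_n$ is acyclic for $n>0$. By Nakayama's lemma, so is $P(X)_n$.

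(3) For types I, II and IV it suffices to put $X_{>0}=0$ in the formulas for $d$. For type III the image of $\zeta$ in $X'$ is $-pw$. Hence $d\xi_0=-pw$, and every $\gamma^j\zeta$ is divisible by $p$ in $X'$. We may therefore define
\[
\xi'_j=\xi_j-p^{-1}(\gamma^{j-1}\zeta)^{p-1}\xi_{j-1}\in X',\qquad j\ge1 .
\]
Then $dy_j=-p\xi'_j$, and $d\xi'_j=0$ because $X'$ is torsion free. The substitution $\xi_j\mapsto\xi'_j$ is unitriangular, so $X'$ is free on $w$, $\xi_0$, the $\xi'_j$ and the $y_j$.
\end{proof}

If $X=\bigotimes X_\alpha$ is a tensor product of elementary algebras, with finitely many generators in each weight, we put $P(X)=\bigotimes P(X_\alpha)$ and $X'=\bigotimes X'_\alpha$. We give $P(X)$ the tensor product filtration. By Lemma \ref{elem}(3) we may define inductively
\[
X^1=\wedge(z),\qquad X^{N+1}=(X^N)',\qquad P^N=P(X^N),
\]
where $z$ has degree and weight $1$.

\subsection{Summary of notation}
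The following will be used throughout.
\begin{itemize}
\item $S^{\h}(\delta)$: the Specht lattice of $\h=(n-k,1^k)$ twisted by $\sgn^\delta$ (subsection 2.1).
\item $F_kA(Y)$: the filtered chains on the symmetric products of a disc (subsection 2.3).
\item $P(X)=X\otimes X'$, $X^N$, $P^N$: the algebras of subsection 2.4.
\item $\sigma,\gamma,\varphi$: operations taking a generator of degree $d$ and weight $q$ to one of degree $d+1$, $pd$, $pd+2$ and weight $q$, $pq$, $pq$ respectively.
\end{itemize}

\section{$H^i(\Sigma_n,S^{\h}_K(\delta))$}
In this section we compute the cohomology over $K$. We first replace $A(Y)$ by $P^N$ and list the generators of $X^N$.

\subsection{The complex $P^N$ and its generators}

\begin{lm}\label{model}
There is a filtered homomorphism of algebras $P^N\to A(Y)$ which is a quasi-isomorphism on every $F_k$. Hence Lemma \ref{comp} holds with $P^N$ in place of $A(Y)$.
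\end{lm}
\begin{proof}
The algebra $A(S^1)$ is the normalized bar construction of a polynomial ring in one variable. Its homology is exterior on one class of degree and weight $1$, so there is a quasi-isomorphism of algebras $X^1\to A(S^1)$. Suppose now that $f:X=X^N\to A(S^N)$ is a quasi-isomorphism of algebras. We will obtain from it the assertion for $N$ and a quasi-isomorphism of algebras $X'\to A(S^{N+1})$. The lemma then follows by induction.

Since $A(Y)$ has divided powers and is acyclic in positive weights, we can extend $f$ to a homomorphism $\tilde f:P(X)\to A(Y)$, one new generator at a time. It is filtered, because $f(X)\subset F_0$ and $\tilde f(X'_k)\subset A(Y)_k\subset F_k$. It induces a homomorphism of the quotient algebras $f':X'\to A(S^{N+1})$. The map $\gr_k\tilde f$ is the composite of $f\otimes f'_k$ with \eqref{ez}. So it is a quasi-isomorphism whenever $f'_k$ is one.

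It remains to show that every $f'_n$ is a quasi-isomorphism. This is clear for $n=0$. Let $n>0$ and assume it in smaller weights. Then $\tilde f$ is a quasi-isomorphism $F_{n-1}P(X)_n\to F_{n-1}A(Y)_n$. Both $P(X)_n$ and $A(Y)_n$ are acyclic. By the five lemma, the map on the quotients by $F_{n-1}$ is a quasi-isomorphism, and this map is $f'_n$.
\end{proof}

From now on we fix $\delta$ and assume $N\equiv\delta\pmod2$. For $\ell\ge1$ let $W_\ell$ be the set of sequences $g=(m_1,\varepsilon_1,\dots,m_\ell,\varepsilon_\ell)$ of integers such that
\[
m_j\ge0,\quad\varepsilon_j\in\{0,1\},\quad m_1,\dots,m_{\ell-1}\text{ are even},\quad m_\ell+\sum_j\varepsilon_j\equiv\delta\pmod2 .
\]
We call $g$ even or odd according to the parity of $m_\ell$, and put
\begin{equation}\label{nu}
\nu(g)=\sum_{j=1}^{\ell}\Big(m_j(p^\ell-p^{\ell-j})+\varepsilon_j(p^\ell-2p^{\ell-j})\Big).
\end{equation}
Let $W_0$ consist of the empty sequence, which has parity $\delta$ and $\nu=0$. Each $W_\ell$ has finitely many elements with a given value of $\nu$. These sequences encode Cartan's admissible words.

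\begin{lm}\label{words}
\begin{enumerate}
\item The reduced generators of $X^N$ of weight $p^\ell$ correspond bijectively to the $g\in W_\ell$ with $\sum_j(m_j+\varepsilon_j)<N$. The bijection preserves parity, and the generator $g$ has degree $p^\ell N-\nu(g)$.
\item One elementary factor of $X^N$ has a generator of weight $1$. It is of type I if $\delta=1$ and of type II if $\delta=0$. The other factors are pairs $(z,e)$. Their generators $z$ are exactly the reduced generators with $\ell\ge1$, $\varepsilon_\ell=0$ and $m_\ell\ge1$.
\end{enumerate}
\end{lm}
\begin{proof}
We give $\xi'_j$ the same name as $\xi_j$. By Lemma \ref{elem}(3), the reduced generators of $X^{N+1}$ are the $\gamma^j\sigma g$ for odd $g$, and the $\sigma g$ and $\gamma^j\varphi g$ for even $g$. Here $j\ge0$ and $g$ runs over the reduced generators of $X^N$. Write the generator of $X^1$ as $\sigma$, applied to a symbol of degree $0$ and weight $1$. The letters $\gamma$ and $\varphi$ apply precisely to even generators, and they produce even generators. By induction, the reduced generators of $X^N$ of weight $p^\ell$ are the words
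\[
\sigma^{m_\ell}\theta_\ell\,\sigma^{m_{\ell-1}}\cdots\theta_1\sigma^{m_0},\qquad\theta_j\in\{\gamma,\varphi\},
\]
in which $m_0>0$, the exponents $m_0,\dots,m_{\ell-1}$ are even, and exactly $N$ letters differ from $\gamma$. Put $\varepsilon_j=1$ if $\theta_j=\varphi$, and $\varepsilon_j=0$ otherwise. Then $m_0=N-\sum_{j\ge1}(m_j+\varepsilon_j)$, which gives the bijection.

For a generator of $X^N$ of weight $q$ and degree $d$, let $\nu=qN-d$. Applying $\sigma$, $\gamma$ or $\varphi$ replaces $\nu$ by $\nu+q-1$, $p\nu$ or $p\nu+pq-2$ respectively. This gives \eqref{nu} and proves (1).

For (2) we use Lemma \ref{elem}(3) again. On passing from $X^N$ to $X^{N+1}$, types I and II are interchanged, each pair $(z,e)$ gives a pair $(\sigma z,-\sigma e)$, and each even reduced generator $g$ gives a pair $(\sigma\gamma g,-\varphi g)$. So the first members of the pairs are the words beginning with $\sigma^m\gamma$, $m\ge1$.
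\end{proof}

\subsection{The generating function}
We work with formal power series in $s,u,t$ and put $v=ut$. To a basis element of weight $n$, filtration degree $k$ and degree $d$ we give the \emph{label}
\begin{equation}\label{label}
s^nu^kt^{nN+k-d}.
\end{equation}
Labels are multiplicative. For $g\in W_\ell$ and $q=p^\ell$, the labels of $g$, $\sigma g$ and $\varphi g$ in $P^N$ are, respectively,
\[
a_g=s^qt^{\nu(g)},\qquad b_g=a_g\,u^qt^{q-1},\qquad c_g=a_g^p\,u^{pq}t^{pq-2}.
\]
For a filtered complex $C$ over $\F$, let $\chi(C)$ be the sum of the labels of a basis of $\gr\,C$, and let
\[
G(C)=\sum_{n,k,d}\dim H_d(F_kC_n)\,s^nu^kt^{nN+k-d}.
\]
A \emph{segment of length} $\lambda$ is a filtered complex with basis $f,df$, in which the filtration degree of $f$ exceeds that of $df$ by $\lambda$. For $\lambda\ge1$ put
\[
\kappa_\lambda=\frac{1+v+\dots+v^{\lambda-1}}{1+u^\lambda t^{\lambda-1}} .
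\]

\begin{lm}\label{seg}
If $C$ is a tensor product of finitely many segments, the shortest of which has length $\lambda\ge1$, then $G(C)=\kappa_\lambda\,\chi(C)$.
\end{lm}
\begin{proof}
Suppose first that $C$ is a segment, and let $\mu$ be the label of $df$. Then $\chi(C)=\mu(1+u^\lambda t^{\lambda-1})$. The complex $F_kC$ has homology exactly when it contains $df$ but not $f$. So $G(C)=\mu(1+v+\dots+v^{\lambda-1})$, as required.

Now let $f,df$ and $f_1,df_1$ be segments of lengths $\lambda\le\lambda_1$. The filtration degree of $f\otimes df_1$ is at most that of $df\otimes f_1$. We may therefore replace the basis element $df\otimes f_1$ by $d(f\otimes f_1)$. This splits the tensor product into two segments of length $\lambda$, generated by $f\otimes f_1$ and $f\otimes df_1$. By induction $C$ is a direct sum of segments of length $\lambda$, and both $G$ and $\chi$ are additive.
\end{proof}

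For $\ell\ge0$ define
\begin{align*}
E_\ell&=\prod_{j\ge\ell}\Bigg(\prod_{\substack{g\in W_j\\ g\text{ odd}}}\frac{1+a_g}{1-b_g}\ \prod_{\substack{g\in W_j\\ g\text{ even}}}\frac{(1+a_g+\dots+a_g^{p-1})(1+b_g)}{1-c_g}\Bigg),\\
E'_\ell&=E_{\ell+1}\prod_{\substack{g\in W_\ell\\ g\text{ even}}}\frac{1+a_g^{p-1}b_g}{1-c_g}.
\end{align*}
These products converge. Indeed, $a_g$ divides $b_g$ and $c_g$, so only the finitely many $g\in W_j$ with $p^j\le n$ and $\nu(g)\le i$ affect the coefficient of $s^nu^kt^i$.

\begin{theo}\label{main}
Let $p$ be any prime and let $\delta\in\{0,1\}$. For all $0\le k\le n-1$ and $i\ge0$, the dimension of $H^i(\Sigma_n,S^{\h}_K(\delta))$, where $\h=(n-k,1^k)$, is the coefficient of $s^nu^kt^i$ in
\[
G_\delta=\sum_{\ell\ge0}\Big(\kappa_{p^\ell}\,(E_\ell-E'_\ell)+\kappa_{(p-1)p^\ell}\,(E'_\ell-E_{\ell+1})\Big).
\]
\end{theo}
\begin{proof}
Choose $N>n+i$ so large that every $g\in W_\ell$ with $p^\ell\le n$ and $\nu(g)\le i$ is a reduced generator of $X^N$. In computing the coefficient we may then restrict all products to the reduced generators of $X^N$. By Lemma \ref{model}, the required dimension is the coefficient of $s^nu^kt^i$ in $G(\F\otimes P^N)$.

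By Lemma \ref{elem}(1), $\F\otimes P^N=\bigotimes_gP_g$. For $g\in W_\ell$, the filtered complex $P_g$ is the direct sum of $\F$ and the segments \eqref{s1}--\eqref{s3}. The segments \eqref{s1} and \eqref{s2} have length $p^\ell$, and the segments \eqref{s3} have length $(p-1)p^\ell$. The series $\chi(P_g)$ is the factor belonging to $g$ in $E_\ell$. For even $g$, the summand $\F$ and the segments \eqref{s3} together contribute $(1+a_g^{p-1}b_g)/(1-c_g)$ to it.

The positive weight part of $\F\otimes P^N$ is thus a direct sum of complexes $C$, each obtained by choosing a finite nonempty set of generators and tensoring together one segment for each of them. Consider those $C$ for which the least weight of a chosen generator is $p^\ell$. The sum of their series $\chi(C)$ is $E_\ell-E_{\ell+1}$. We divide them into two classes, and note that $p^\ell\le(p-1)p^\ell<p^{\ell+1}$.

\textit{Case 1.} All the segments chosen for generators of weight $p^\ell$ have the form \eqref{s3}. The shortest length is then $(p-1)p^\ell$, and the sum of the $\chi(C)$ is $E'_\ell-E_{\ell+1}$.

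\textit{Case 2.} One of these segments has the form \eqref{s1} or \eqref{s2}. The shortest length is then $p^\ell$, and the sum of the $\chi(C)$ is $E_\ell-E'_\ell$.

The theorem now follows from Lemma \ref{seg}.
\end{proof}

\begin{remark}
For $u=0$ and $\delta=0$ we recover the Poincar\'e series of the symmetric groups \cite{Na}. For $p=2$ we have $c_g=b_g^2$, and the theorem takes the form
\[
G_\delta=\sum_{\ell\ge0}\kappa_{2^\ell}(E_\ell-E_{\ell+1}),\qquad
E_\ell=\prod_{j\ge\ell}\prod_{\nu\ge0}\left(\frac{1+s^{2^j}t^\nu}{1-(su)^{2^j}t^{\nu+2^j-1}}\right)^{d(j,\nu)},
\]
where $\sum_\nu d(j,\nu)t^\nu=\prod_{m=0}^{j-1}(1-t^{2^j-2^m})^{-1}$. For example, in characteristic $2$ the Poincar\'e series of $H^*(\Sigma_6,S^{(4,1,1)}_K)$ is $t^2/\big((1-t)^2(1-t^3)\big)$.
\end{remark}

We record two consequences. The second completes the list in \cite{We}, Section 4.

\begin{cor}
Let $p$ be odd, and write $k=mp+r$ with $0\le r<p$.
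\begin{enumerate}
\item The least $i$ with $H^i(\Sigma_n,S^{\h}_K)\ne0$ is $m(p-2)$ if $p\nmid n$ and $r=0$. It is $m(p-2)+r-1$ if $p\mid n$ and $r>0$. In both cases this group has dimension $1$.
\item Suppose $p=3$ divides $n$. Then $H^2(\Sigma_n,S^{\h}_K)=K$ if $k\in\{2,4,5,7\}$, or if $k=3$ and $9\mid n$. Otherwise this group is zero.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The term $\ell=0$ of $G_0$ is
\begin{equation}\label{lev0}
\frac{s+\dots+s^{p-1}+s^pu(1+v+\dots+v^{p-2})}{1-s^pu^pt^{p-2}}\;E_1 .
\end{equation}
We have $E_1\equiv(1-s^p)^{-1}\pmod t$, and every monomial of $E_1$ has the form $s^{pn'}u^{pm'}t^{i'}$ with $i'\ge(p-1)m'$. So the lowest term in the coefficient of $s^nu^k$ in \eqref{lev0} is the stated power of $t$, with coefficient $1$. By the proof of Lemma \ref{seg}, every monomial of the remaining terms of $G_0$ is a monomial of $E_1$ times a power of $v$. These contribute only when $p\mid n$, and only in degrees $i\ge k-m=m(p-1)+r$.

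(2) For $p=3$ and $\delta=0$, only the zero sequences have $\nu\le2$. Hence, modulo $t^3$,
\[
G_0\equiv\frac{(s+s^2+s^3u(1+v))(1+s^3u^3t^2)}{(1-s^3u^3t)(1-s^3)}+\frac{s^3(1+v+v^2)}{1-s^3}+\frac{s^9u^3t^2}{1-s^9}.
\]
The assertion is read off from the coefficient of $t^2$.
\end{proof}

\section{$H^i(\Sigma_n,S^{\h}(\delta))$}
The integral cohomology groups are finite, except for $H^0$ of the trivial lattice. Their ranks therefore have the generating function
\[
U_0=\frac{s}{1-s}\quad(\delta=0),\qquad U_1=\frac{s}{1-su}\quad(\delta=1).
\]
Let $V$ be the set of all $g\in W_\ell$, $\ell\ge1$, with $\varepsilon_\ell=0$ and $m_\ell\ge1$. For $g\in V$ put $\mu_g=a_g$ if $g$ is even, and $\mu_g=b_g$ if $g$ is odd. For $r\ge2$ let
\[
B_r=\prod_{g\in V}\frac{1+t^{-1}\mu_g^{p^{r-1}}}{1-\mu_g^{p^{r-1}}}.
\]
This section is devoted to the following theorem.

\begin{theo}\label{int}
Write the $p$-primary torsion subgroup of $H^i(\Sigma_n,S^{\h}(\delta))$ as a direct sum of nonzero cyclic groups.
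\begin{enumerate}
\item The number of summands is the coefficient of $s^nu^kt^i$ in $\frac{t}{1+t}(G_\delta-U_\delta)$.
\item If $p^2\nmid n$ and $r\ge2$, the number of summands of order at least $p^r$ is the coefficient of $s^nu^kt^i$ in $\frac{t}{1+t}\,U_\delta\,(B_r-1)$.
\end{enumerate}
\end{theo}

\subsection{Two homotopies}

\begin{lm}\label{htpy}
Let $X$ be an elementary algebra with generators of weight $q$, and let $C=P(X)_{jq}$, $j\ge1$.
\begin{enumerate}
\item If $X$ is of type III or IV, multiplication by $pj$ on $C$ has a null-homotopy which preserves the filtration.
\item If $X$ is of type I, or if $X$ is of type II and $p\nmid j$, the identity of $C$ has a null-homotopy which maps each $F_k$ into $F_{k+q}$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\omega$ be the derivation of $P(X)$ which is multiplication by $m$ in weight $mq$. It commutes with $d$.

(1) We construct a weight preserving derivation $\tau$ of degree $1$ with $d\tau+\tau d=p\omega$. On $X$ we take $\tau z=e$ and $\tau e=0$. Let $x$ be a new generator, and suppose that $\tau$ has been defined on the earlier ones. Then $p\omega x-\tau dx$ is a cycle. By Lemma \ref{elem}(2) it is a boundary, and we choose $\tau x$ with $d\tau x=p\omega x-\tau dx$. The filtration degree of $\tau x$ is at most its weight, which is the filtration degree of $x$. Since also $\tau X\subset X$, the derivation $\tau$ preserves the filtration.

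(2) For type I, the complex $C$ is a segment of length $q$. For type II we construct $\tau$ with $d\tau+\tau d=\omega$ in the same way, starting from $\tau z=\xi_0$. It raises the filtration by at most $q$, and $\tau/j$ is the required homotopy.
\end{proof}

\subsection{Bockstein series}
Fix $r\ge2$. A complex of free $R$-modules of finite total rank is a direct sum of complexes $R$ and $R\xrightarrow{p^j}R$. Discarding the summands with $j<r$ and reducing modulo $p$ leaves the $r$-th page of the Bockstein spectral sequence. This page is a homotopy invariant and satisfies the K\"unneth formula.

For a filtered complex $C$, let $\beta_k(C)$ be the Poincar\'e series of the $r$-th page of $F_kC$, where a class of weight $n$ and degree $d$ is counted by the monomial \eqref{label}. Let $\overline\beta(C)$ be the sum over $k$ of the corresponding series for $\gr_kC$. Then $\overline\beta(C\otimes C')=\overline\beta(C)\overline\beta(C')$.

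\begin{lm}\label{split}
Suppose that the filtration degrees in $C$ are multiples of $q$, and that the identity of $C$ has a null-homotopy which maps each $F_k$ into $F_{k+q}$. Then
\[
\sum_{q\mid k}\beta_k(C)=\frac{\overline\beta(C)}{1+u^qt^{q-1}} .
\]
\end{lm}
\begin{proof}
Let $q\mid k$. The inclusion $F_{k-q}C\to F_kC$ is null-homotopic, and its cokernel is $\gr_kC$. So $\gr_kC$ is homotopy equivalent to the direct sum of $F_kC$ and the suspension of $F_{k-q}C$. Its series is $\beta_k(C)+u^qt^{q-1}\beta_{k-q}(C)$. Now sum over $k$.
\end{proof}

By Lemma \ref{words}(2) we can write $P^N=P(X_\circ)\otimes Q$. Here $X_\circ$ is the factor of $X^N$ with a generator of weight $1$, and $Q=\bigotimes_\alpha P(X_\alpha)$, where $X_\alpha$ runs over the factors of type III and IV.

\begin{lm}\label{bock}
The series $\overline\beta(Q)$ is the product $B_r$, restricted to those $g\in V$ which are reduced generators of $X^N$.
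\end{lm}
\begin{proof}
In an algebra of type III we have $de^{(j)}=pze^{(j-1)}$, so its $r$-th page has series $1$. In an algebra of type IV we have $d(z^{(j-1)}e)=pj\,z^{(j)}$, and these two basis elements survive exactly when $p^{r-1}\mid j$. If $z$ has label $\mu$, the resulting series is $(1+t^{-1}\mu^{p^{r-1}})/(1-\mu^{p^{r-1}})$.

Now $\gr\,Q=\bigotimes_\alpha(X_\alpha\otimes X'_\alpha)$. Let $X_\alpha=(z,e)$, where $z$ corresponds to $g\in V$. By Lemma \ref{elem}(3), the algebra $X_\alpha\otimes X'_\alpha$ has exactly one factor of type IV, and its other factors are of type III. The even generator of that factor is $z$ if $g$ is even, and $\sigma z$ if $g$ is odd. In both cases its label is $\mu_g$.
\end{proof}

\subsection{Proof of Theorem 4.1}
By the universal coefficient theorem, a finite cyclic $p$-primary summand in degree $i$ contributes one dimension to the cohomology over $K$ in each of the degrees $i$ and $i-1$. So (1) follows from Theorem \ref{main}.

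For (2), the same count applies to the $r$-th page and the summands of order at least $p^r$. Take $N$ large. By Lemmas \ref{model} and \ref{bock}, it is enough to show that $\sum_k\beta_k(P^N)$ and $U_\delta\,\overline\beta(Q)$ have the same coefficient of $s^n$.

Let $q_\alpha\ge p$ be the weight of the generators of $X_\alpha$. The filtered complex $P^N_n$ is the direct sum of the complexes
\[
C=P(X_\circ)_m\otimes C',\qquad C'=\bigotimes_\alpha P(X_\alpha)_{j_\alpha q_\alpha},\qquad m+\sum_\alpha j_\alpha q_\alpha=n .
\]
Let $U_{\delta,m}$ be the term of $U_\delta$ involving $s^m$, with $U_{\delta,0}=0$. We will prove that
\begin{equation}\label{goal}
\sum_k\beta_k(C)=U_{\delta,m}\,\overline\beta(C').
\end{equation}
If some $j_\alpha$ is prime to $p$, then by Lemma \ref{htpy}(1) multiplication by $p$ is null-homotopic on every $F_kC$ and on $\gr\,C'$. Both sides of \eqref{goal} are then zero. So we may assume that $p$ divides all the $j_\alpha$. Then $m\equiv n\pmod{p^2}$, and hence $m>0$ and $p^2\nmid m$.

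\textit{Case 1.} Suppose that $\delta=1$, or that $\delta=0$ and $p\nmid m$. By Lemma \ref{htpy}(2), Lemma \ref{split} applies to $C$ with $q=1$. For $\delta=1$ we have $\gr\,P(X_\circ)=\wedge(z)\otimes D(w)$. For $\delta=0$, the complex $\gr\,P(X_\circ)$ is the tensor product of $D(z)\otimes\wedge(\xi_0)$ with algebras of type III. The label of $z$ is $s$, and the label of $w$ or $\xi_0$ is $su$. In both cases $\overline\beta(P(X_\circ)_m)=(1+u)U_{\delta,m}$, and \eqref{goal} follows.

\textit{Case 2.} Suppose that $\delta=0$ and $m=pj$ with $p\nmid j$. Let $T$ be the subalgebra of $P(X_\circ)$ formed by the weights divisible by $p$. It is free on
\[
z_1=\gamma z,\qquad\eta=z^{p-1}\xi_0,\qquad\xi_1,\xi_2,\dots,\qquad y_1,y_2,\dots,
\]
and we have $d\eta=pz_1$ and $dy_1=\eta-p\xi_1$. The generators $\xi_1,\xi_2,\dots$ and $y_2,y_3,\dots$ form a tower on $z_1$. Thus $T=P(\widetilde X)$ for the algebra $\widetilde X=(z_1,\eta)$ of type IV, except that $\eta$ has filtration degree $1$ instead of $0$. All other generators of $T\otimes Q$ have filtration degree divisible by $p$, and $\eta^2=0$.

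If $p\nmid k$, then $F_kC$ does not change when $\eta$ is given filtration degree $0$. Lemma \ref{htpy}(1) then shows that $\beta_k(C)=0$.

If $p\mid k$, then $F_kC$ does not change when $\eta$ is given filtration degree $p$. With this filtration we may replace the generator $\eta$ by $dy_1=\eta-p\xi_1$, and we obtain
\[
T=P(D(z_1))\otimes\big(\wedge(dy_1)\otimes D(y_1)\big).
\]
In positive weights the second factor is a sum of segments of length $0$, so it has a contraction which preserves the filtration. We may therefore replace $C$ by $P(D(z_1))_m\otimes C'$. By Lemma \ref{htpy}(2), Lemma \ref{split} applies to this complex with $q=p$. As in Case 1,
\[
\overline\beta\big(P(D(z_1))_m\big)=(1+u^pt^{p-1})\,s^m .
\]
This gives \eqref{goal} and completes the proof. \qed

\medskip
Applying the theorem at every prime, we obtain the following.

\begin{cor}
If $n$ is squarefree, Theorem \ref{int} gives the isomorphism type of $H^i(\Sigma_n,S^{\h})$ and of $H^i(\Sigma_n,(S^{\h})^*)$ for every hook $\h$ and every $i$.
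\end{cor}

For example, let $p=2$ and $\delta=0$. The coefficient of $s^6$ in $U_0(B_2-1)$ does not involve $u$. So the $2$-primary part of $H^i(\Sigma_6,S^{(4,1,1)})$ is elementary abelian. By the Remark in Section 3, its rank is the coefficient of $t^i$ in $t^3/\big((1-t)(1-t^2)(1-t^3)\big)$.

\end{document}
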